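\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={15cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsb}{\varepsilon_{\mathbf b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{The Seshadri function on the Berkovich space\\ in arbitrary dimension}
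\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly where the Seshadri constant of an ample divisor is lower semicontinuous on the Berkovich space of a smooth projective variety. Among seminorms with a given center, semicontinuity holds if and only if the center is a closed point or a divisor. For every other center the Seshadri constant vanishes on a dense set of \textbf{b}-divisorial valuations.

Ro\'e and Urbinati, who treated closed points of surfaces, conjectured continuity in the interior of every cone of quasimonomial valuations. We prove this for cones centered at a closed point, and we disprove it on every smooth projective variety of dimension at least three. We also characterize convergence of the associated \textbf{b}-divisors by means of the volume.
\end{abstract}

\section{Introduction}

Positivity invariants attached to valuations have been studied on surfaces in connection with Nagata's conjecture \cite{DHKRS17,GMMM}, where much depends on how they vary with the valuation. Ro\'e and Urbinati \cite{RU} set up this problem in any dimension, using \textbf{b}-divisors. We show that, for the Seshadri constant, the answer is governed by the dimension of the center.

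Let $X$ be a smooth projective variety of dimension $n\ge2$ over an algebraically closed field $K$ of characteristic zero, and let $D$ be an ample divisor. Let $\frX$ be the Berkovich analytification of $X$ for the trivial norm on $K$. We write its points additively, as semivaluations $v=-\log\|\cdot\|$. Let $\frX^*$ be the complement of the trivial norm, and $\frX_p$ the set of semivaluations with center a given scheme point $p\in X$. Each $v\in\frX^*$ has valuation ideals $\fra_m(v)$ and an anti-effective \textbf{b}-divisor $D_v=\lim_m Z(\fra_m(v))/m$. Two versions of the Seshadri constant are introduced in \cite[Definitions 5.3, 5.4]{RU}:
\begin{align*}
\eps(D,v)&=\limsup_{m\to\infty}\ \sup\{t\mid mD+tZ(\fra_m(v))\text{ is nef}\},\\
\epsb(D,v)&=\sup\{t\mid D+tD_v\text{ is nef}\}.
\end{align*}
One always has $\eps\le\epsb$. The second version is meant for \emph{\textbf{b}-divisorial} valuations, those that can be recovered as the order of vanishing along $D_v$. By a theorem of Qi \cite{Qi26}, they are the valuations with $D_v\neq0$.

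The main theorem of \cite{RU} establishes two properties of $\eps(D,\cdot)$. It is lower semicontinuous on $\frX_p$ if $X$ is a \emph{surface} and $p$ is closed \cite[Theorem 6.8]{RU}. It is also continuous in the interior of the cone of valuations that are monomial in a system of parameters at a \emph{closed} point $q$ of a model \cite[Theorem 5.14]{RU}. The extension of the latter to all regular points $q$ is \cite[Conjecture 5.15]{RU}.

Call a point $p\in X$ \emph{intermediate} if $0<\dim\overline p<n-1$. Surfaces have no such points. Our first result settles the question of lower semicontinuity for all dimensions and all centers.

\begin{theorem}[\ref{thm:closed}, \ref{thm:zero}, \ref{cor:locus}]\label{intro:lsc}
Let $p\in X$ be a point other than the generic point.
\begin{itemize}
\item $\eps(D,\cdot)$ is lower semicontinuous on $\frX_p$ if and only if $p$ is closed or has codimension one.
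\item If $p$ is intermediate, then $\eps(D,\cdot)$ and $\epsb(D,\cdot)$ vanish on a dense subset of $\frX_p$ consisting of \textbf{b}-divisorial valuations.
\end{itemize}
As a function on all of $\frX^*$, $\eps(D,\cdot)$ is lower semicontinuous at $v$ if and only if the center of $v$ is a closed point or $\eps(D,v)=0$.
\end{theorem}

The same distinction decides the conjecture.

\begin{theorem}[\ref{thm:cones}, \ref{cor:generic}, \ref{thm:drop}, \ref{cor:conjecture}]\label{intro:cones}
Let $\pi:X_\pi\to X$ be a model, let $\Delta$ be the cone of monomial valuations for a system of parameters at a regular point $q\in X_\pi$ of positive codimension, and put $p=\pi(q)$.
\begin{itemize}
\item If $p$ is closed, then $\eps(D,\cdot)$ is locally Lipschitz in the interior of $\Delta$, whether or not $q$ is closed. It is continuous on all of $\Delta\cap\frX_p$, boundary faces included.
\item For any $p$, the function $\epsb(D,\cdot)$ is upper semicontinuous in the interior of $\Delta$, and continuous at the points of a dense $G_\delta$ subset.
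\end{itemize}
On the other hand, every divisorial valuation $v$ with intermediate center and $\eps(D,v)>0$ is an interior point of a cone on which both $\eps(D,\cdot)$ and $\epsb(D,\cdot)$ are discontinuous at $v$. Such valuations exist whenever $n\ge3$.
\end{theorem}

The simplest counterexample is a line $V$ on a smooth quadric in $\bbP^3$, with $D$ a plane. At the generic point of $V$, give weight $1+s$ to the quadric and weight $1$ to a plane through $V$. The Seshadri constant is $1$ for $s=0$, and it is $(1+s)/2$ for $0<s\le1$ (Example \ref{exa:line}).

Even at a closed point, the Seshadri function need not be continuous for the Berkovich topology (Example \ref{exa:conics}). It is proposed in \cite{RU} that \textbf{b}-divisors are the right setting for continuity questions. Our third result confirms this at closed centers.

\begin{theorem}[\ref{thm:convergence}, \ref{cor:functions}, \ref{pro:agree}]\label{intro:strong}
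Let $v_i\to v$ be a convergent net in $\frX_p$, and assume $\vol(v)>0$. The following are equivalent:
\begin{itemize}
\item $D_{v_i}\to D_v$ coefficientwise;
\item $\vol(v_i)\to\vol(v)$;
\item $v_i(f)/v(f)\to1$ uniformly over the nonzero $f$ in the maximal ideal of $\cO_{X,p}$.
\end{itemize}
If $p$ is closed, the assumption on $v$ just means $D_v\ne0$. In this case $\eps(D,v)=\epsb(D,v)$, and the three conditions imply $\eps(D,v_i)\to\eps(D,v)$.
\end{theorem}

This theorem is a local counterpart of the description of the strong topology on valuations of linear growth by Boucksom and Jonsson \cite{BJ22}. Several topologies on local filtrations are compared by Qi in \cite{Qi24}, and the distance we use is a multiplicative form of the complete metric $d_\infty$ considered there. Our Lemma \ref{lem:volume} is a quantitative version of the colength argument showing that comparable valuations with the same positive volume coincide, see \cite{LX20,BLQ24}. The variation of volumes and of ratios of valuations on dual complexes is studied in \cite{BFJ14}, from which we also take the idea of bounding the slopes of $v\mapsto v(f)$ by intersection numbers.

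The example of the line shows that the monotonicity of nefness stated in \cite[Lemma 5.8]{RU} can fail over centers of positive dimension. We therefore use neither that lemma nor the comparison of $\eps$ and $\epsb$ deduced from it, and we keep the two invariants apart.

Section \ref{sec:prelim} contains notation and two approximation lemmas. The equivalence in Theorem \ref{intro:strong} is proved in Section \ref{sec:convergence}, and the continuity statements in Section \ref{sec:positivity}. Section \ref{sec:intermediate} constructs the discontinuities and completes the proofs of Theorems \ref{intro:lsc} and \ref{intro:cones}.

\section{Preliminaries on seminorms and \textbf{b}-divisors}\label{sec:prelim}

Throughout, $p$ is a point of $X$ other than the generic point, $(R,\frm)$ is its local ring, and $r=\dim R$. Models of $X$ are projective.

\subsection{Valuation ideals and volume}

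A point of $\frX_p$ is a semivaluation $v:R\to[0,\infty]$ that is positive exactly on $\frm$. The topology of $\frX_p$ is that of pointwise convergence, so $v(\frb)=\min_{f\in\frb}v(f)$ depends continuously on $v$ for every ideal $\frb$. If $p$ is closed, then $\frX_p$ is open in $\frX$.

For $m>0$, the ideal sheaf $\fra_m(v)$ has zero locus $\overline p$, and its sections on a neighborhood of $p$ are the regular functions with $v(f)\ge m$. We use the same symbol for its stalk at $p$. Given a nonzero ideal sheaf $\fra$, the Cartier \textbf{b}-divisor $Z(\fra)$ has coefficient $-\ord_E(\fra)$ along each prime divisor $E$ over $X$. Thus $D_v$ has coefficient $-\ord_E(\fra_\bullet(v))$, where $u(\fra_\bullet(v))=\lim_m u(\fra_m(v))/m$ for a valuation $u$. If $u$ is also centered at $p$, then considering powers of functions gives
\begin{equation}\label{eq:ratio}
u(\fra_\bullet(v))=\inf_{0\ne f\in\frm}\frac{u(f)}{v(f)},
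\end{equation}
see \cite[Lemma 2.4]{JM12} and \cite[Proposition 3.9]{RU}.

The volume of $v\in\frX_p$ is
\begin{equation}\label{eq:vol}
\vol(v)=\lim_{m\to\infty}\frac{\ell(R/\fra_m(v))}{m^r/r!}=\lim_{m\to\infty}\frac{e(\fra_m(v))}{m^r},
\end{equation}
where $\ell$ is the length and $e$ the Hilbert--Samuel multiplicity. Both limits exist and they agree \cite{ELS03,Cut14}. Put
\[
\frX_p^+=\{v\in\frX_p\mid\vol(v)>0\}.
\]
Its elements are valuations, because $v(f)=\infty$ with $f\ne0$ forces $\ell(R/\fra_m(v))=O(m^{r-1})$.

Inequalities between points of $\frX_p$ are meant on $R$. If $v\le\lambda v'$, then $\fra_{\lambda m}(v)\subset\fra_m(v')$, and so
\begin{equation}\label{eq:monotone}
v\le\lambda v'\quad\Longrightarrow\quad \lambda D_v\le D_{v'}\ \text{ and }\ \lambda^r\vol(v)\ge\vol(v').
\end{equation}

\subsection{Quasimonomial valuations}

Let $q$ be a regular point of a model $X_\pi$ with $\pi(q)=p$, and let $z_1,\dots,z_c$ be a regular system of parameters at $q$. After resolving singularities away from $q$, we may assume that $X_\pi$ is smooth. For $w\in\bbR^c_{\ge0}$, the monomial valuation $v_w$ assigns to $\sum a_\alpha z^\alpha\in\kappa(q)[[z]]$ the least $w\cdot\alpha$ with $a_\alpha\neq0$. These valuations form the cone $\Delta\cong\bbR_{\ge0}^c$. Its interior $\bbR_{>0}^c$ lies in $\frX_p$, and nonzero rational weights give divisorial valuations. The log discrepancy $A(v_w)=\sum w_j+v_w(K_{X_\pi/X})$ is bounded on bounded sets of weights. We refer to \cite{JM12} for these facts.

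We need the uniform approximation theorem of \cite{ELS03} in the following form. If $u\in\frX_p$ is quasimonomial and $C\ge A(u)$ is an integer, then
\begin{equation}\label{eq:ELS}
\fra_{k(m+C)}(u)\subset\fra_m(u)^k\qquad\text{for all integers }k,m\ge1.
\end{equation}
Indeed, the asymptotic multiplier ideals $\frj_l$ of $\fra_\bullet(u)$ satisfy $\fra_{kl}(u)\subset\frj_l^k$ by subadditivity, and $u(\frj_l)\ge l-A(u)$ by \cite[Proposition 6.2]{JM12}. Taking $m=1$ and using \eqref{eq:ratio}, we get the Izumi inequality $u\le(1+C)\ord_p$. In particular $u\in\frX_p^+$.

\begin{lemma}\label{lem:below}
Let $v\in\frX_p$, and let $\frb_1,\dots,\frb_k\subset R$ be nonzero ideals. There is a sequence of divisorial valuations $u_j\in\frX_p$ with $u_j\le v$ and $u_j(\frb_i)\to v(\frb_i)$ for each $i$. In particular, divisorial valuations are dense in $\frX_p$.
\end{lemma}

\begin{proof}
Extend the $\frb_i$ to ideal sheaves, and let $Y\to X$ be a log resolution of their product. The induced map of analytifications is surjective, so $v$ lifts to a semivaluation $\tilde v$ on $Y$, whose center $q$ lies over $p$. Choose a regular system of parameters $z$ at $q$ such that each $\frb_i\cO_{Y,q}$ is generated by a monomial. If $0<w_l\le\tilde v(z_l)$ for all $l$, then $v_w\le\tilde v$ on $\cO_{Y,q}$, since the valuation ideals of $v_w$ there are generated by monomials. Now take rational weights with $w_l$ increasing to $\tilde v(z_l)\in(0,\infty]$.
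\end{proof}

\subsection{Nef \textbf{b}-divisors}

As in \cite{BdFF12} and \cite[Definition 5.2]{RU}, an $\bbR$-Weil \textbf{b}-divisor $W$ is \emph{nef} if its trace $W_Y$ on every smooth model $Y$ lies in the closed movable cone. For Cartier \textbf{b}-divisors this is the nefness of a determination. We identify $D$ with its Cartier closure.

Only finitely many prime divisors of a given model lie over $\overline p$. Hence, among \textbf{b}-divisors $D+W$ with $W$ supported over $\overline p$, \emph{nefness is preserved by coefficientwise limits}. This gives
\begin{equation}\label{eq:two}
\eps(D,v)\le\epsb(D,v).
\end{equation}

For a nonzero ideal sheaf $\fra$, put $\eps(D,\fra)=\sup\{t\mid D+tZ(\fra)\text{ is nef}\}$. This is the reciprocal of the $s$-invariant of \cite{CEL01}. It is at least $1/k$ if $\fra\otimes\cO_X(kD)$ is globally generated, so it is positive. By definition,
\[
\eps(D,v)=\limsup_{m\to\infty}\ m\,\eps(D,\fra_m(v)).
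\]

The next lemma is the only consequence of the nefness of $D+tD_v$ that we shall use.

\begin{lemma}\label{lem:effective}
Let $v\in\frX^*$ and $t>0$ be such that $D+tD_v$ is nef. Let $u_1,\dots,u_k$ be divisorial valuations, with arbitrary centers. There is a sequence of effective $\bbR$-divisors $B_j\equiv D$ on $X$ such that $u_i(B_j)\to t\,u_i(\fra_\bullet(v))$ for each $i$.
\end{lemma}

\begin{proof}
We may assume $u_i=\ord_{E_i}$ for prime divisors $E_i$ on a smooth model $\pi:Y\to X$. Write $\pi^*D\equiv H+G$ with $H$ an ample and $G$ an effective $\mathbb Q$-divisor, and put $L=\pi^*D+t(D_v)_Y$.

Let $0<\delta<1$. The class $(1-\delta)L+\delta H$ is the sum of an ample class and a nonnegative combination of classes of linear systems without fixed components. It is therefore represented by an effective $\bbR$-divisor $M_\delta$ containing none of the $E_i$. The divisor
\[
G_\delta=M_\delta+\delta G-(1-\delta)\,t\,(D_v)_Y
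\]
is effective and numerically equivalent to $\pi^*D$. Put $B=\pi_*G_\delta\equiv D$. The difference $\pi^*B-G_\delta$ is exceptional and numerically trivial, so it vanishes by the negativity lemma. Hence
\[
u_i(B)=(1-\delta)\,t\,u_i(\fra_\bullet(v))+\delta\ord_{E_i}(G),
\]
and we let $\delta\to0$.
\end{proof}

\section{Convergence of the valuative divisor \texorpdfstring{$D_v$}{Dv}}\label{sec:convergence}

In this section $p$ need not be closed.

\subsection{A volume inequality}

If $\frb$ is $\frm$-primary and $v(\frb)\ge\beta>0$, then $\frb^k\subset\fra_{k\beta}(v)$, so
\begin{equation}\label{eq:easy}
\vol(v)\le e(\frb)/\beta^r.
\end{equation}
This bound is nearly attained. Given $\delta>0$, take $\frb=\fra_m(v)$ with $m$ large and $\beta$ slightly smaller than $m$. Then \eqref{eq:vol} gives
\begin{equation}\label{eq:near}
v(\frb)>\beta\qquad\text{and}\qquad e(\frb)/\beta^r<\vol(v)+\delta.
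\end{equation}
The next lemma shows that such an ideal controls $v$ on all functions at once.

\begin{lemma}\label{lem:volume}
Let $v,v'\in\frX_p^+$, and let $\frb$ be an $\frm$-primary ideal with $v(\frb),v'(\frb)\ge\beta>0$. For every nonzero $f\in\frm$ with $v'(f)<v(f)$,
\[
\vol(v)+\Big(1-\frac{v'(f)}{v(f)}\Big)^r\vol(v')\le\frac{e(\frb)}{\beta^r}.
\]
\end{lemma}

\begin{proof}
For an integer $k\ge1$, put $m=k\beta$ and $j=\lceil m/v(f)\rceil$. Multiplication by $f^j$ defines a map
\[
R\longrightarrow\fra_m(v)/(\fra_m(v)\cap\fra_m(v'))
\]
with kernel $\fra_{m-jv'(f)}(v')$. Since $\frb^k\subset\fra_m(v)\cap\fra_m(v')$, it follows that
\[
\ell(R/\frb^k)\ge\ell(R/\fra_m(v))+\ell(R/\fra_{m-jv'(f)}(v')).
\]
Divide by $m^r/r!$ and let $k\to\infty$.
\end{proof}

For $v,v'\in\frX_p^+$ define
\[
d(v,v')=\sup_{0\ne f\in\frm}\Big|\log\frac{v(f)}{v'(f)}\Big|.
\]

\begin{proposition}\label{pro:metric}
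For every $v\in\frX_p^+$ and $\lambda>1$ there is a divisorial $u\in\frX_p$ with $u\le v\le\lambda u$. Moreover:
\begin{enumerate}
\item $(\frX_p^+,d)$ is a complete metric space in which divisorial valuations are dense.
\item Every $v\in\frX_p^+$ has $D_v\neq0$. If $p$ is closed, then conversely every $v\in\frX_p$ with $D_v\ne0$ belongs to $\frX_p^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\frb$ and $\beta$ as in \eqref{eq:near}. By Lemma \ref{lem:below} there is a divisorial $u\le v$ with $u(\frb)\ge\beta$. Since $\vol(u)\ge\vol(v)$, Lemma \ref{lem:volume} gives $u\ge(1-(\delta/\vol(v))^{1/r})\,v$. For small $\delta$ this proves the first claim.

Together with the Izumi inequality for $u$ and the bound $v\ge v(\frm)\ord_p$, this shows $d(v,\ord_p)<\infty$. So $d$ is a metric, and divisorial valuations are dense. A Cauchy sequence $v_i$ converges pointwise on $R$ to some $v\in\frX_p$, and for each $\lambda>1$ we have $\lambda^{-1}v_i\le v\le\lambda v_i$ when $i$ is large. Then $v\in\frX_p^+$ by \eqref{eq:monotone}, and $d(v_i,v)\to0$.

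If $v\le\lambda u$ with $u$ divisorial, then $u(\fra_\bullet(v))\ge1/\lambda$, so $D_v\ne0$. Conversely, let $p$ be closed and $D_v\neq0$. Then $u(\fra_\bullet(v))>0$ for some divisorial $u$, which must be centered at $p$. By \eqref{eq:ratio}, $v$ is bounded by a multiple of $u$, so $\vol(v)>0$.
\end{proof}

\subsection{Characterization of convergence}

\begin{theorem}\label{thm:convergence}
Let $v_i\to v$ be a convergent net in $\frX_p$, with $v\in\frX_p^+$. The following are equivalent:
\begin{enumerate}
\item $D_{v_i}\to D_v$ coefficientwise.
\item $\vol(v_i)\to\vol(v)$.
\item Eventually $v_i\in\frX_p^+$, and $d(v_i,v)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0<\delta<\vol(v)$, and choose $\frb$ and $\beta$ as in \eqref{eq:near}. Eventually $v_i(\frb)\ge\beta$, and then $\vol(v_i)<\vol(v)+\delta$ by \eqref{eq:easy}. Thus $\limsup\vol(v_i)\le\vol(v)$ in any case.

Assume (1). Given $\lambda>1$, choose a divisorial $u$ with $u\le v\le\lambda u$. Then $u(\fra_\bullet(v))\ge\lambda^{-1}$, so eventually $u(\fra_\bullet(v_i))\ge\lambda^{-2}$. By \eqref{eq:ratio} this gives $v_i\le\lambda^2u\le\lambda^2v$, and so $\vol(v_i)\ge\lambda^{-2r}\vol(v)$. This proves (2).

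Assume (2). Eventually $v_i(\frb)\ge\beta$ and $\vol(v_i)>\vol(v)-\delta$. Applying Lemma \ref{lem:volume} to $(v,v_i)$ and to $(v_i,v)$, we obtain
\[
v_i\ge(1-\theta)v,\qquad v\ge(1-\theta)v_i,\qquad\text{where }\ \theta=\Big(\frac{2\delta}{\vol(v)-\delta}\Big)^{1/r}.
\]
As $\delta$ is arbitrary, (3) follows. Finally, (3) implies (1) by \eqref{eq:monotone}.
\end{proof}

\section{Continuity of the positivity functions}\label{sec:positivity}

\subsection{Semicontinuity at a closed center}

Enlarging an ideal can only increase its Seshadri constant, provided that the change takes place at finitely many points. We recall the standard argument.

\begin{lemma}\label{lem:finite}
Let $\frb\subset\fra$ be nonzero ideal sheaves that agree outside a finite set $S$ of closed points. Then $\eps(D,\frb)\le\eps(D,\fra)$.
\end{lemma}

\begin{proof}
Work on a model $\pi:Y\to X$ where both ideals become invertible. There $Z(\fra)-Z(\frb)$ is an effective Cartier divisor supported on $\pi^{-1}(S)$. Suppose that $D+tZ(\frb)$ is nef, with $t\ge0$, and let $\Gamma\subset Y$ be an irreducible curve. If $\Gamma\not\subset\pi^{-1}(S)$, then
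\[
(D+tZ(\fra))\cdot\Gamma\ge(D+tZ(\frb))\cdot\Gamma\ge0.
\]
Otherwise $\Gamma$ is contracted by $\pi$, so $D\cdot\Gamma=0$, and $Z(\fra)\cdot\Gamma\ge0$ because $Z(\fra)$ is relatively globally generated.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $p$ be closed. For every $v\in\frX_p$,
\begin{equation}\label{eq:sup}
\eps(D,v)=\lim_{m\to\infty}m\,\eps(D,\fra_m(v))=\sup_{\frb}\ v(\frb)\,\eps(D,\frb),
\end{equation}
where $\frb$ runs over the ideal sheaves with zero locus $\{p\}$. Consequently $\eps(D,\cdot)$ is positive and lower semicontinuous on $\frX_p$, and $v\le\lambda v'$ implies $\eps(D,v)\le\lambda\,\eps(D,v')$.
\end{theorem}

\begin{proof}
Fix $\frb$ and a real number $0<\beta\le v(\frb)$. Then $\frb^{\lceil m/\beta\rceil}\subset\fra_m(v)$, and both ideals are trivial away from $p$. By Lemma \ref{lem:finite},
\[
\liminf_{m\to\infty}m\,\eps(D,\fra_m(v))\ge\lim_{m\to\infty}\frac{m}{\lceil m/\beta\rceil}\,\eps(D,\frb)=\beta\,\eps(D,\frb).
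\]
So the limit inferior is at least the supremum in \eqref{eq:sup}. On the other hand $v(\fra_m(v))\ge m$, so each term $m\,\eps(D,\fra_m(v))$ is at most that supremum. This proves \eqref{eq:sup}. The other claims follow because each function $v\mapsto v(\frb)\,\eps(D,\frb)$ is positive, continuous, monotone and homogeneous.
\end{proof}

\begin{remark}
Neither smoothness nor the characteristic was used. Theorem \ref{thm:closed} holds at every closed point of an arbitrary projective variety.
\end{remark}

\begin{example}\label{exa:conics}
Lower semicontinuity cannot be improved to continuity. Let $D$ be a line in $\bbP^2$, and let $Q_i$ be a sequence of smooth conics through $p$ with distinct tangent lines $T_i$. Let $v_i$ be the monomial valuation with weight $4$ on $Q_i$ and weight $1$ on a transverse line. Then $v_i(f)=\ord_p(f)$ unless $T_i$ lies in the tangent cone of $f$, so $v_i\to\ord_p$. The ideal generated by the equations of $Q_i$ and $2T_i$ has zero locus $\{p\}$ and $v_i$-value $4$. By \eqref{eq:sup} we get $\eps(D,v_i)\ge2$, whereas $\eps(D,\ord_p)=1$.
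\end{example}

\subsection{Continuity with respect to the valuative divisor}

Recall that the asymptotic order of vanishing $\omega(D,v)$ is the supremum of $v(\sigma)/k$ over all $k\ge1$ and all nonzero $\sigma\in H^0(X,kD)$, see \cite[proof of Theorem 5.11]{RU}.

\begin{corollary}\label{cor:functions}
On $(\frX_p^+,d)$, the function $\log\omega(D,\cdot)$ is $1$-Lipschitz and $\epsb(D,\cdot)$ is upper semicontinuous. If $p$ is closed, then $\log\eps(D,\cdot)$ is $1$-Lipschitz.

In particular, the conditions of Theorem \ref{thm:convergence} imply $\omega(D,v_i)\to\omega(D,v)$, and also $\eps(D,v_i)\to\eps(D,v)$ when $p$ is closed.
\end{corollary}

\begin{proof}
The function $\omega$ is monotone and homogeneous in $v$, and so is $\eps$ when $p$ is closed. Both are positive and finite at $\ord_p$, which gives the Lipschitz claims. Suppose $d(v_i,v)\to0$ and $0\le t<\limsup\epsb(D,v_i)$. Then $D+tD_{v_i}$ is nef along a subnet, and $D_{v_i}\to D_v$. Hence $D+tD_v$ is nef.
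\end{proof}

The two definitions of the Seshadri constant are expected in \cite[Remark 5.7]{RU} to agree for \textbf{b}-divisorial valuations. At closed centers this is true, with no condition on log discrepancies.

\begin{proposition}\label{pro:agree}
If $p$ is closed and $v\in\frX_p$ has $D_v\ne0$, then $\eps(D,v)=\epsb(D,v)$.
\end{proposition}

\begin{proof}
By \eqref{eq:two} it suffices to show that $\eps(D,v)\ge t$ whenever $t>0$ and $D+tD_v$ is nef. Fix $\lambda>1$, and use Proposition \ref{pro:metric} to choose a divisorial $u$ with $u\le v\le\lambda u$. Fix integers $C\ge A(u)$ and $m\ge1$, and put $\frb=\fra_m(u)$. By \eqref{eq:monotone} and \eqref{eq:ELS},
\begin{equation}\label{eq:majorant}
\lambda D_v\le D_u\le Z(\frb)/(m+C).
\end{equation}
Let $0<\tau<t/(\lambda(m+C))$, and let $\pi:Y\to X$ be a log resolution of $\frb$. We claim that $L=\pi^*D+\tau Z(\frb)_Y$ is nef.

It is nonnegative on the curves in $\pi^{-1}(p)$. Let $\Gamma\subset Y$ be any other irreducible curve. Choose a smooth model $\rho:Y'\to Y$ carrying a prime divisor $E$ with $\rho(E)=\Gamma$. Then $\ord_E(\fra_\bullet(v))=\ord_E(\frb)=0$, while \eqref{eq:majorant} gives $t\ord_F(\fra_\bullet(v))>\tau\ord_F(\frb)$ for each component $F$ of $Z(\frb)_Y$. Apply Lemma \ref{lem:effective} to $E$ and these components. For large $j$, the divisors $L_j=\pi^*B_j+\tau Z(\frb)_Y\equiv L$ are effective, and $\mu_j=\ord_E(L_j)\to0$. If $H$ is ample on $Y'$, it follows that
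\[
(\rho^*L-\mu_jE)\cdot E\cdot H^{n-2}\ge0.
\]
In the limit, $\rho^*L\cdot E\cdot H^{n-2}\ge0$. This number is a positive multiple of $L\cdot\Gamma$, which proves the claim.

Now \eqref{eq:sup} gives $\eps(D,v)\ge v(\frb)\,\tau\ge m\tau$. Hence $\eps(D,v)\ge tm/(\lambda(m+C))$, and we let first $m\to\infty$ and then $\lambda\to1$.
\end{proof}

\subsection{Quasimonomial cones}

Let $\Delta$ be the cone of a regular system of parameters at a point $q$ over $p$. For weights $w,w'\in\bbR_{>0}^c$, the definition of $v_w$ gives
\begin{equation}\label{eq:cone}
d(v_w,v_{w'})\le\max_j|\log(w_j/w'_j)|.
\end{equation}

\begin{theorem}\label{thm:cones}
Let $p$ be closed. Then $\eps(D,\cdot)$ is continuous on $\Delta\cap\frX_p$, and for $w,w'\in\bbR^c_{>0}$,
\[
|\log\eps(D,v_w)-\log\eps(D,v_{w'})|\le\max_j|\log(w_j/w_j')|.
\]
\end{theorem}

\begin{proof}
The estimate follows from \eqref{eq:cone} and Corollary \ref{cor:functions}. In view of Theorem \ref{thm:closed}, it remains to prove upper semicontinuity at each $w\in\bbR^c_{\ge0}$ with $v_w\in\frX_p$.

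Let $u_j$ be the monomial valuation with weight $w+\frac1j(1,\dots,1)$, and choose an integer $C\ge\sup_jA(u_j)$. Fix an integer $m\ge1$. The valuations $u_j$ decrease pointwise to $v_w$, so the ideals $\fra_m(u_j)$ decrease with intersection $\fra_m(v_w)$. Since $R/\fra_m(v_w)$ is Artinian, $\fra_m(u_j)=\fra_m(v_w)$ for some $j$. For this $j$ and all $k$, \eqref{eq:ELS} gives
\[
\fra_{k(m+C)}(u_j)\subset\fra_m(v_w)^k\subset\fra_{km}(v_w).
\]
By \eqref{eq:ratio}, $u_j\le(1+C/m)\,v_w$. Every $w'$ close enough to $w$ satisfies $v_{w'}\le u_j$, and therefore $\eps(D,v_{w'})\le(1+C/m)\,\eps(D,v_w)$. Since $m$ is arbitrary, we are done.
\end{proof}

\begin{corollary}\label{cor:generic}
For arbitrary $p$, the function $\epsb(D,\cdot)$ is upper semicontinuous in the interior of $\Delta$, and its points of continuity there form a dense $G_\delta$ set.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:cone} and Corollary \ref{cor:functions}. The second holds for every semicontinuous function on a Baire space.
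\end{proof}

\section{The case of positive-dimensional centers}\label{sec:intermediate}

\subsection{Discontinuity at divisorial valuations}

If $p$ is intermediate, a divisorial valuation centered at $p$ can be perturbed in a direction that depends on a rational function on $\overline p$. Taking this function of large degree makes the Seshadri constant small, however short the perturbation is.

\begin{theorem}\label{thm:drop}
Let $p$ be intermediate, and let $v\in\frX_p$ be divisorial, normalized to have value group $\bbZ$. There are a smooth model $X'$, a point $q\in X'$ over $p$ and a constant $C$ with the following property. For every large integer $N$ there is a regular system of parameters at $q$ whose monomial valuations $v_{N,s}$ of weight $(1+s,1,\dots,1)$ satisfy $v_{N,0}=v$ and
\[
\eps(D,v_{N,s})\le\epsb(D,v_{N,s})\le\frac{C(1+s)}{N}\qquad\text{for all }s>0.
\]
If $v=\ord_p$, one can take $X'=X$ and $q=p$.
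\end{theorem}

\begin{proof}
By a lemma of Zariski \cite[Lemma 2.45]{KM98}, repeatedly blowing up the closure of the center of $v$ makes that center a divisor after finitely many steps. All the successive centers are regular points. Let $q\in X'$ be the last one of codimension $c\ge2$. Then $v=\ord_q$, and we may assume that $X'$ is smooth.

Fix a regular system of parameters $z_1,\dots,z_c$ at $q$. Since $p$ is not closed, there is $h\in R$ whose residue $\bar h\in\kappa(p)\subset\kappa(q)$ is transcendental over $K$. We define $v_{N,s}$ using the parameters
\[
z_1-h^Nz_2,\ z_2,\ \dots,\ z_c.
\]
Then $v_{N,0}=v$, and $v\le v_{N,s}\le(1+s)v$.

Let $\pi:Y\to X$ be a smooth model that dominates $X'$ and coincides, over a neighborhood of $q$, with the blowup of $\overline q$. Let $E\subset Y$ be the prime divisor with $v=\ord_E$. Its fiber over $q$ is $\bbP^{c-1}_{\kappa(q)}$, with homogeneous coordinates $z_1,\dots,z_c$. Let $F_N\subset E$ be the closure of the hyperplane $z_1=\bar h^Nz_2$. The $F_N$ are pairwise distinct irreducible subvarieties of dimension $n-2$.

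The function $y=z_1/z_2$ is a unit at the generic point of $E$. So we can choose a very ample divisor $H$ on $Y$ such that $y=\sigma_1/\sigma_2$, with sections $\sigma_1,\sigma_2$ of $H$ that do not vanish identically on $E$. Note that $Y$, $E$ and $H$ are independent of $N$. We proceed in three steps.

\smallskip
\emph{Step 1. For large $N$ we have $F_N\cdot H^{n-2}\ge N$.}
The section $\sigma_2$ vanishes identically on only finitely many $F_N$. For any other $N$, the restriction of $\sigma_1/\sigma_2$ to $F_N$ is $\bar h^N$, and $\bar h$ is nonconstant on $F_N$. Cutting $F_N$ with $n-3$ general members of $|H|$ gives an integral curve $\Gamma$ with the same properties. Hence
\[
F_N\cdot H^{n-2}=H\cdot\Gamma\ge\deg\big((\sigma_1/\sigma_2)|_\Gamma\big)=N\deg(\bar h|_\Gamma)\ge N.
\]

\smallskip
\emph{Step 2. There is a constant $C_0$ such that, for large $N$, all $s>0$ and all effective $\bbR$-divisors $B\equiv D$,}
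\begin{equation}\label{eq:slope}
v_{N,s}(B)\le v(B)+sC_0/N.
\end{equation}
Put $b=v(B)$. The divisor $\pi^*B-bE$ is effective and does not contain $E$. Let $\mu$ be the coefficient of $F_N$ in the effective cycle $(\pi^*B-bE)\cdot E$. We claim that
\begin{equation}\label{eq:mu}
v_{N,s}(B)\le b+s\mu.
\end{equation}
Both sides make sense for any effective $B$ and are linear in $B$, so it is enough to consider a divisor with local equation $f\in R$. The initial form of $f$ at $q$ has degree $b$, and $\mu$ is the exact power of $z_1-\bar h^Nz_2$ dividing it. So the expansion of $f$ in our parameters contains a monomial of degree $b$ with first exponent $\mu$. That monomial has weight $b+s\mu$, which proves \eqref{eq:mu}.

For $B\equiv D$, Step 1 gives
\[
N\mu\le(\pi^*D-bE)\cdot E\cdot H^{n-2}.
\]
Since $0\le b\le\pi^*D\cdot H^{n-1}$, the right hand side is bounded by a constant $C_0$ independent of $B$ and $N$. This proves \eqref{eq:slope}.

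\smallskip
\emph{Step 3. Conclusion.}
Write $y=f/g$ with $f,g\in R$, and put $a=v(g)$. The element
\[
f_N=f-h^Ng=g\cdot\frac{z_1-h^Nz_2}{z_2}
\]
belongs to $R$, and it satisfies $v(f_N)=a$ and $v_{N,s}(f_N)\ge a+s$. In particular $f_N\in\frm$ and $a\ge1$. By \eqref{eq:ratio},
\begin{equation}\label{eq:coefficient}
v(\fra_\bullet(v_{N,s}))\le\frac{a}{a+s}.
\end{equation}

Suppose that $D+tD_{v_{N,s}}$ is nef, with $t>0$. For rational $0<s'\le s$, the valuation $u=v_{N,s'}$ is divisorial and $u\le v_{N,s}\le\frac{1+s}{1+s'}u$. Thus $u(\fra_\bullet(v_{N,s}))\ge\frac{1+s'}{1+s}$. Apply Lemma \ref{lem:effective} with the two divisorial valuations $v$ and $u$, and let $s'\to s$. We obtain effective $\bbR$-divisors $B_j\equiv D$ with
\begin{equation}\label{eq:Bj}
v(B_j)\to t\,v(\fra_\bullet(v_{N,s})),\qquad\liminf_jv_{N,s}(B_j)\ge t.
\end{equation}
Combining this with \eqref{eq:slope} and \eqref{eq:coefficient} yields
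\[
t\le\frac{ta}{a+s}+\frac{sC_0}{N}.
\]
Since $s>0$, this means $t\le(a+s)C_0/N$. The theorem follows with $C=aC_0$.
\end{proof}

\begin{corollary}\label{cor:conjecture}
Let $v$ be a divisorial valuation with intermediate center $p$ and $\eps(D,v)>0$. Then $v$ is an interior point of a cone on which neither $\eps(D,\cdot)$ nor $\epsb(D,\cdot)$ is lower semicontinuous at $v$.

This applies to $v=\ord_p$ whenever $\overline p$ has at most finitely many singular points. So \cite[Conjecture 5.15]{RU} fails for every $X$ with $n\ge3$, every ample $D$ and every codimension $2\le c\le n-1$, already with $X_\pi=X$.
\end{corollary}

\begin{proof}
Both invariants are homogeneous in $v$, so we may normalize $v$. Choose $N$ in Theorem \ref{thm:drop} with $C/N<\eps(D,v)\le\epsb(D,v)$, and let $s\to0$.

If $V=\overline p$ has finitely many singular points, the ideals $I_V^m\subset\fra_m(\ord_p)$ agree away from them. By Lemma \ref{lem:finite}, $\eps(D,\ord_p)\ge\eps(D,I_V)>0$. General complete intersections provide such $V$ in every codimension.
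\end{proof}

\begin{example}\label{exa:line}
Let $X=\bbP^3$, let $D$ be a plane, and let $V$ be the line $x_0=x_1=0$. For $v=\ord_V$ we have $\eps(D,v)=\epsb(D,v)=1$. Carry out the construction above with
\[
z_1=x_0/x_3,\qquad z_2=x_1/x_3,\qquad h=x_2/x_3
\]
and any $N\ge1$. Then $v_{N,s}$ gives weight $1+s$ to $Q=x_0x_3^N-x_1x_2^N$. We claim that
\[
\eps(D,v_{N,s})=\epsb(D,v_{N,s})=\frac{1+s}{N+1}\qquad\text{for }0<s\le N.
\]

For the lower bound, consider the ideal sheaf $\sum Q^iI_V^j$, summed over $(1+s)i+j\ge m$. It is an $I_V$-primary monomial ideal in the coordinates $(Q,x_1,x_2)$ of the chart $x_3=1$, and in the coordinates $(Q,x_0,x_3)$ of the chart $x_2=1$. It agrees with $\fra_m(v_{N,s})$ at the generic point of $V$, hence everywhere. Only the terms with $(1+s)i+j\le m+1+s$ are needed, and they are generated in degree
\[
(N+1)i+j\le\frac{N+1}{1+s}\,(m+1+s).
\]
Therefore $\eps(D,v_{N,s})\ge(1+s)/(N+1)$.

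For the upper bound, take for $Y$ the blowup of $V$. Then $E=\bbP^1\times\bbP^1$, the curve $F_N$ has bidegree $(1,N)$, and $(\pi^*B-bE)|_E$ has bidegree $(b,1-b)$. So $\mu\le(1-b)/N$ in \eqref{eq:mu}. The infimum in \eqref{eq:ratio} is attained by $Q$, so $v(\fra_\bullet(v_{N,s}))=1/(1+s)$. If $D+tD_{v_{N,s}}$ is nef and $b=t/(1+s)$, then \eqref{eq:Bj} gives
\[
(1+s)b\le b+s(1-b)/N,
\]
that is, $b\le1/(N+1)$. This proves the claim.

In particular, for $0<s<N$ the \textbf{b}-divisor $D+D_{v_{N,s}}$ is not nef. Yet it is nef over $X$, it dominates the nef \textbf{b}-divisor $D+D_v$, and the two have the same trace on $X$. This is the failure of monotonicity mentioned in the introduction.
\end{example}

\subsection{Generic vanishing and the locus of semicontinuity}

\begin{theorem}\label{thm:zero}
Let $p$ be intermediate. The set
\[
\Sigma_p=\{v\in\frX_p^+\mid\epsb(D,v)=0\}
\]
is a dense $G_\delta$ subset of $(\frX_p^+,d)$, and it is dense in $\frX_p$ for the Berkovich topology. Its elements are \textbf{b}-divisorial valuations with $\eps(D,v)=0$.
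\end{theorem}

\begin{proof}
By Corollary \ref{cor:functions}, the set $U_k=\{v\in\frX_p^+\mid\epsb(D,v)<1/k\}$ is open for $d$. In Theorem \ref{thm:drop} we have $d(v,v_{N,s})\le\log(1+s)$, so the closure of $U_k$ contains every divisorial valuation of $\frX_p$. By Proposition \ref{pro:metric}, $U_k$ is dense and the space is complete. Baire's theorem shows that $\Sigma_p=\bigcap_kU_k$ is dense for $d$.

Convergence for $d$ implies pointwise convergence, and $\frX_p^+$ is dense in $\frX_p$ by Lemma \ref{lem:below}. So $\Sigma_p$ is dense in $\frX_p$. Each $v\in\Sigma_p$ has $\eps(D,v)=0$ by \eqref{eq:two}. It has $D_v\neq0$ by Proposition \ref{pro:metric}, and is therefore \textbf{b}-divisorial by \cite[Corollary 3]{Qi26}.
\end{proof}

\begin{corollary}\label{cor:locus}
The function $\eps(D,\cdot)$ is lower semicontinuous on $\frX_p$ if and only if $p$ is closed or has codimension one. On $\frX^*$, it is lower semicontinuous at $v$ if and only if $v$ has closed center or $\eps(D,v)=0$.
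\end{corollary}

\begin{proof}
A nonnegative function is lower semicontinuous at its zeros. Put $V=\overline p$. There are three cases.

If $p$ is closed, apply Theorem \ref{thm:closed} and recall that $\frX_p$ is open in $\frX$.

If $p$ is intermediate, Theorem \ref{thm:zero} shows that lower semicontinuity fails, even within $\frX_p$, at every $v\in\frX_p$ with $\eps(D,v)>0$. Such points exist: the trivial seminorm on $V$ has $\fra_m=I_V$ for all $m$, so its Seshadri constant is infinite.

If $p$ has codimension one, then $\frX_p=\{a\ord_V\mid0<a\le\infty\}$, where $a=\infty$ stands for the trivial seminorm on $V$. Here $\eps(D,a\ord_V)=a\,\eps(D,I_V)$ is positive and continuous in $a$. It remains to see that lower semicontinuity on $\frX^*$ fails at these points. Choose a smooth closed point $x\in V$ and parameters $z_1,\dots,z_n$ at $x$, with $z_1$ an equation of $V$. Let $\Gamma$ be the irreducible curve given near $x$ by $z_1=\dots=z_{n-1}=0$, and let $v_s$ be the monomial semivaluation of weight $(a,s,\dots,s)$, with $s>0$. The ideal $\fra_m(v_s)$ has zero locus $\{x\}$, and its restriction to $\Gamma$ has order at least $m/s$ there. Intersecting with the strict transform of $\Gamma$ gives $\eps(D,v_s)\le s\,(D\cdot\Gamma)$. This tends to $0$ as $s\to0$, while $v_s\to a\ord_V$.
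\end{proof}

\begin{remark}
Three questions about intermediate centers are not answered here. We do not know whether $\eps$ and $\epsb$ always agree on quasimonomial valuations, whether $\eps(D,\ord_p)>0$ when $\overline p$ has arbitrary singularities, or whether a discontinuity inside a cone can occur at a weight with rationally independent coordinates.
\end{remark}

\end{document}
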